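\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cas}{Case}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Calder\'on commutator along a parabola]{A Short Proof of the $L^2$ Bound for the Calder\'on Commutator along a Parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Carbery--Hofmann--Wright theorem on the Calder\'on commutator along a parabola directly from Plancherel's theorem, van der Corput's lemma and Carleson's inequality.
\end{abstract}
\maketitle

\section{Introduction}

Calder\'on's first commutator \cite{C} and Fabes' Hilbert transform along a parabola \cite{F} depart from the classical Hilbert transform in different ways. The first is not a convolution, and the kernel of the second is carried by a curve. Carbery, Hofmann and Wright \cite{CHW} studied an operator with both features, suggested by the work of Lewis and Murray \cite{LM} and of Hofmann \cite{H} on heat potentials in time varying domains.

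Write $\gamma(t)=(t,t^2)$, and let $\rho(x)=|x_1|+|x_2|^{1/2}$, a subadditive function on $\R^2$. Let $A:\R^2\to\R$ obey the $Lip_{1,1/2}$ condition
\begin{equation}\label{lip}
|A(x)-A(y)|\le B_0\,\rho(x-y).
\end{equation}
The Calder\'on commutator along $\gamma$ is
\begin{equation}\label{def}
T_A^\gamma f(x)=p.v.\int_\R [A(x)-A(x-\gamma(t))]\,f(x-\gamma(t))\,\frac{dt}{t^2}.
\end{equation}
Its truncations are obtained by integrating only over $\epsilon<|t|<R$, where $0<\epsilon<R<\infty$.

The hypothesis of \cite{CHW}, which comes from \cite{H}, is
\begin{equation}\label{hyp}
\|\partial_1A\|_\infty\le B,\qquad \|\mathbb{D}_2A\|_{BMO}\le B.
\end{equation}
Here $\mathbb{D}_2$ is the Fourier multiplier with symbol $\xi_2/\sqrt{\xi_1^2-i\xi_2}$, and $BMO$ is formed with parabolic cubes, that is, axis-parallel rectangles of dimensions $r\times r^2$. By \cite{H} (see also \cite[Section 1]{CHW}), condition \eqref{hyp} gives \eqref{lip} with $B_0\le CB$. Our purpose is to give a short proof of the main result of \cite{CHW}.

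\begin{thm}\label{t1}
Under the hypothesis \eqref{hyp}, the truncations of $T_A^\gamma$ have norm at most $CB$ on $L^2(\R^2)$, where $C$ is an absolute constant, and they converge weakly as $\epsilon\to0$ and $R\to\infty$. In particular,
$$\|T_A^\gamma f\|_2\le CB\|f\|_2.$$
\end{thm}

\begin{rems}
\hspace*{.2in}
\begin{itemize}
\item[(1)] The only earlier proof known to us is that of \cite{CHW}. It applies a parabolic version of Hofmann's $T1$ theorem for rough operators. The testing conditions are verified by means of the Hilbert transform along $\gamma$ and parabolic Calder\'on--Zygmund theory, and the smoothness condition by a study of the kernel of $TT^*$ at a single scale. None of these steps is needed here. We write the operator as a commutator $[A,M]$ with a Fourier multiplier $M$. Between frequencies of different sizes, the trivial bound $C\rho(\xi)$ for the symbol of $M$ suffices. Frequencies of the same size can be rescaled to size one. It is then enough to freeze the factor containing $A$ on each interval $n^3\le |t|\le(n+1)^3$, which leaves a convolution.
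\item[(2)] The three-term frequency splitting is the usual paraproduct decomposition of Coifman and Meyer \cite{CM} and Bony \cite{B}. For treatments of other commutators by such methods, see \cite{AT}, \cite{CDH} and especially Muscalu's proof of Calder\'on's theorem \cite{M}. The use of van der Corput's lemma for convolutions along curves is also classical \cite{SW}.
\end{itemize}
\end{rems}

Section 2 reduces Theorem~\ref{t1} to an off-diagonal and a diagonal estimate, and proves the former. Section 3 proves the latter.

\section{Proof of Theorem~\ref{t1}}

Normalize $B=1$. Let $T$ be the truncation to $E=\{\epsilon<|t|<R\}$. All constants $C$ will be independent of $E$. With $\langle f,g\rangle=\int fg$, we have for Schwartz functions $f$ and $g$
\begin{equation}\label{form}
\langle Tf,g\rangle=\int_E H(\gamma(t))\,\frac{dt}{t^2},
\end{equation}
where
\begin{equation}\label{H}
\begin{split}
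H(y)&=\int [A(x)-A(x-y)]\,f(x-y)g(x)\,dx\\
&=\int A(x)\,[f(x-y)g(x)-f(x)g(x+y)]\,dx.
\end{split}
\end{equation}
If $f,g\in C_0^\infty$, then $H\in C_0^\infty$ and $H(0)=0$. Hence $H(\gamma(t))+H(\gamma(-t))=O(t^2)$, and \eqref{form} converges as $\epsilon\to0$ and $R\to\infty$. So only the uniform bound $\|T\|\le C$ has to be proved. Since $\|T\|\le C\log(R/\epsilon)<\infty$ by \eqref{lip}, it is enough to estimate $\langle Tf,g\rangle$ when $\hat f,\hat g\in C_0^\infty(\R^2\setminus\{0\})$.

Choose an even $\varphi\in C_0^\infty(\{\rho<2\})$ which equals $1$ on $\{\rho\le1\}$. Let $P_j$ be the multiplier with symbol $\varphi(2^{-j}\xi_1,4^{-j}\xi_2)$, and put $Q_j=P_j-P_{j-1}$. The spectrum of $Q_jf$ (the support of its Fourier transform) lies in $\{2^{j-1}\le\rho\le2^{j+1}\}$, so $\sum_j\|Q_jf\|_2^2\le C\|f\|_2^2$. We have, with finitely many nonzero terms,
$$\langle Tf,g\rangle=\sum_j\langle TP_{j-3}f,Q_jg\rangle+\sum_j\langle TQ_jf,P_{j-3}g\rangle+\sum_{|j-k|\le2}\langle TQ_kf,Q_jg\rangle.$$
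By the Cauchy--Schwarz inequality, the theorem therefore follows from the off-diagonal estimate
\begin{equation}\label{off}
\sum_j|\langle TP_{j-3}f,Q_jg\rangle|+\sum_j|\langle TQ_jf,P_{j-3}g\rangle|\le C\|f\|_2\|g\|_2
\end{equation}
and the diagonal estimate
\begin{equation}\label{diag}
|\langle TQ_kf,Q_jg\rangle|\le C\|Q_kf\|_2\|Q_jg\|_2,\qquad |j-k|\le2.
\end{equation}

To prove \eqref{off}, we add and subtract $f(x)g(x)$ inside the last bracket in \eqref{H}. This gives
\begin{equation}\label{comm}
\langle Tf,g\rangle=\int A\,(g\,Mf-f\,M^tg)\,dx,
\end{equation}
where
$$Mf(x)=\int_E[f(x-\gamma(t))-f(x)]\,\frac{dt}{t^2}.$$
As $E$ is symmetric, the symbol $m$ of $M$ satisfies
\begin{equation}\label{m}
\begin{split}
|m(\xi)|&=\left|\int_E\bigl(e^{-i\xi_2t^2}\cos(\xi_1t)-1\bigr)\frac{dt}{t^2}\right|\\
&\le\int_\R\min\bigl(\rho(\xi)^2,2t^{-2}\bigr)\,dt\le 6\rho(\xi).
\end{split}
\end{equation}
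The same bound holds for the symbol $m(-\xi)$ of the transpose $M^t$. We shall use no other estimate for $m$, so by the symmetry of \eqref{comm} we need only treat the first sum in \eqref{off}.

Put $A_j=(P_{j+2}-P_{j-3})A$. The hypothesis \eqref{hyp} enters through the two standard inequalities
\begin{equation}\label{carl}
\|A_j\|_\infty\le C2^{-j},\qquad \sum_j4^j\|A_j\,P_{j-3}f\|_2^2\le C\|f\|_2^2,
\end{equation}
which we verify below. Let $u=P_{j-3}f$ and $v=Q_jg$. Since $\rho$ is subadditive, the Schwartz function $v\,Mu-u\,M^tv$ has spectrum in $\{2^{j-2}\le\rho\le2^{j+2}\}$. There the even symbol of $P_{j+2}-P_{j-3}$ equals $1$. We may thus replace $A$ by $A_j$ in the formula \eqref{comm} for $\langle Tu,v\rangle$. Also $\|M^tv\|_2\le C2^j\|v\|_2$ by \eqref{m}. Consequently
$$|\langle TP_{j-3}f,Q_jg\rangle|\le C\bigl(2^{-j}\|MP_{j-3}f\|_2+2^j\|A_j\,P_{j-3}f\|_2\bigr)\|Q_jg\|_2.$$
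Both terms in parentheses have $\ell^2$ norm in $j$ at most $C\|f\|_2$. For the second this is \eqref{carl}. For the first, \eqref{m} and Plancherel's theorem give
$$\sum_j4^{-j}\|MP_{j-3}f\|_2^2\le C\int|\hat f(\xi)|^2\rho(\xi)^2\sum_{2^j\ge\rho(\xi)}4^{-j}\,d\xi\le C\|f\|_2^2.$$
Now \eqref{off} follows from the Cauchy--Schwarz inequality.

It remains to verify \eqref{carl}. Let $q\in C_0^\infty(\R^2\setminus\{0\})$ be the symbol of $P_2-P_{-3}$, and define Schwartz functions $\psi^1,\psi^2$ of integral zero by
$$\widehat{\psi^1}(\xi)=\frac{-i\xi_1\,q(\xi)}{\xi_1^2-i\xi_2},\qquad \widehat{\psi^2}(\xi)=\frac{-i\,q(\xi)}{\sqrt{\xi_1^2-i\xi_2}}.$$
With the notation $\psi_j(x)=8^j\psi(2^jx_1,4^jx_2)$, a comparison of symbols shows that
$$2^jA_j=\psi^1_j*\partial_1A+\psi^2_j*\mathbb{D}_2A.$$
So \eqref{carl} follows from the fact that, for any Schwartz function $\psi$ of integral zero and any $b$ with $\|b\|_{BMO}\le1$,
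\begin{equation}\label{FS}
\|\psi_j*b\|_\infty\le C_\psi,\qquad \sum_j\|(\psi_j*b)\,P_{j-3}f\|_2^2\le C_\psi\|f\|_2^2.
\end{equation}

This is the classical estimate of Carleson and of Fefferman and Stein (\cite{FS}, \cite[Chapters II and IV]{St}). Since it is usually stated for isotropic dilations, we reproduce the usual proof in our setting. Let $I$ be a dyadic cube of generation $k$, that is, a cell of the $2^{-k}\times4^{-k}$ grid, and let $2^lI$ denote its concentric parabolic dilates. Subtracting a constant, assume that $b$ has mean zero on $I$. Then $\int_{2^lI}|b|\le Cl8^l|I|$ for $l\ge1$. As $|\psi_j|\le C2^{-j}\rho^{-4}$, summation over $l$ gives
$$|\psi_j*(b\chi_{(2I)^c})|\le C2^{k-j}\quad\text{on }I.$$
Taking $k=j$, and using $|\psi_j|\le C8^j$ for the part $b\chi_{2I}$, we get the first half of \eqref{FS}. By Plancherel's theorem and the John--Nirenberg inequality we also get
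$$\sum_{j\ge k}\int_I|\psi_j*b|^2\le C\int_{2I}|b|^2+C|I|\le C|I|.$$
Let $f^*$ be the Hardy--Littlewood maximal function of $f$ over parabolic cubes. If $|P_{j-3}f(x)|>\lambda$, then the dyadic cube of generation $j$ containing $x$ lies in $\{Cf^*>\lambda\}$. Summing the last inequality over the maximal dyadic cubes in this set, we find that
$$\sum_j\int_{\{|P_{j-3}f|>\lambda\}}|\psi_j*b|^2\le C\,|\{Cf^*>\lambda\}|.$$
Integration against $2\lambda\,d\lambda$ and the bound $\|f^*\|_2\le C\|f\|_2$ give the second half of \eqref{FS}.

\section{Proof of Theorem~\ref{t1} (concluded): estimate \eqref{diag}}

Here we use only \eqref{lip}. The functions $u=Q_kf$ and $v=Q_jg$ have spectra in $\{\lambda\le\rho\le16\lambda\}$, where $\lambda=2^{\min(j,k)-1}$. Let $\delta(x)=(x_1/\lambda,x_2/\lambda^2)$. Replacing $A,u,v,E$ by $\lambda A\circ\delta$, $u\circ\delta$, $v\circ\delta$, $\lambda E$ preserves \eqref{lip} and multiplies both sides of \eqref{diag} by $\lambda^3$. So it suffices to show that $|\langle Tu,v\rangle|\le C$ when $u$ and $v$ have spectra in $\{1\le\rho\le16\}$ and $\|u\|_2=\|v\|_2=1$.

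Consider first the range $|t|\le1$. Form $H$ as in \eqref{H}, with $u,v$ in place of $f,g$. The first expression in \eqref{H} shows that $|H(y)|\le C\rho(y)$. The second exhibits $H$ as an integrable superposition of translates of $u(-\,\cdot)$ and $v$, so that $H=P_4H$. Differentiating the Schwartz kernel of $P_4$, we see that the first and second derivatives of $H$ are at most $C$ in size on $\{\rho\le2\}$. Since $H(0)=0$, Taylor's formula gives
$$|H(\gamma(t))+H(\gamma(-t))|\le Ct^2,\qquad |t|\le1.$$
Hence this range contributes at most $C$ to \eqref{form}.

The ranges $t\ge1$ and $t\le-1$ are handled alike, and we take the first. For $n\ge1$, let $J_n$ be the (possibly empty) interval $E\cap[n^3,(n+1)^3]$. Then $|J_n|\le7n^2$, and $t\le8n^3$ on $J_n$. Put
$$a_t(x)=\frac{A(x)-A(x-\gamma(t))}{t^2},\qquad u_t(x)=u(x-\gamma(t)).$$
It is enough to prove the summable bound
\begin{equation}\label{block}
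\left\|\int_{J_n}a_tu_t\,dt\right\|_2\le Cn^{-3/2}.
\end{equation}
We freeze $a_t$ at $s=n^3$. For $t\in J_n$ we have $\rho(\gamma(t)-\gamma(s))\le Cn^{5/2}$ and $|t^{-2}-s^{-2}|\le Cn^{-7}$. By \eqref{lip}, therefore, $\|a_s\|_\infty\le Cn^{-3}$ and
$$\|a_t-a_s\|_\infty\le C\,\frac{\rho(\gamma(t)-\gamma(s))}{t^2}+Cs\,|t^{-2}-s^{-2}|\le Cn^{-7/2}.$$
Minkowski's inequality and Plancherel's theorem now give
\begin{align*}
\left\|\int_{J_n}a_tu_t\,dt\right\|_2
&\le\int_{J_n}\|a_t-a_s\|_\infty\,dt+\|a_s\|_\infty\left\|\int_{J_n}u_t\,dt\right\|_2\\
&\le Cn^{-3/2}+Cn^{-3}\sup_{\rho(\xi)\ge1}\left|\int_{J_n}e^{-i(\xi_1t+\xi_2t^2)}dt\right|.
\end{align*}
We must show that the supremum is at most $Cn^{3/2}$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} says that, for a smooth real phase $\theta$, the integral of $e^{-i\theta}$ over an interval has modulus at most $C\mu^{-1/2}$ if $|\theta''|\ge\mu$ there, and at most $C\mu^{-1}$ if $\theta'$ is monotone and $|\theta'|\ge\mu$. We apply it with $\theta(t)=\xi_1t+\xi_2t^2$.

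\begin{cas} $|\xi_2|\ge n^{-3}/64$.\end{cas}
Then $|\theta''|\ge n^{-3}/32$, and the integral is $O(n^{3/2})$.

\begin{cas} $|\xi_2|<n^{-3}/64$.\end{cas}
Then $|\xi_1|\ge7/8$, because $\rho(\xi)\ge1$, while $|2t\xi_2|\le1/4$ on $J_n$. Thus $|\theta'|\ge1/2$, and the integral is $O(1)$.

\medskip
This proves \eqref{block}, and with it \eqref{diag} and Theorem~\ref{t1}.\qed

\begin{rem}
The same proof applies to the curves $(\sigma_1t,\sigma_2t^2)$ with $\sigma\in S^1$ and $\sigma_1\sigma_2\ne0$, with a constant depending on $\sigma$. The introduction of \cite{CHW} states in passing that the bound is independent of $\sigma$. That assertion is not part of Theorem~\ref{t1}, and the following example shows that some dependence on $\sigma$ is unavoidable. Let
$$A(x)=\sum_{j\ge0}2^{-j}e^{-4^jx_1^2}\cos(4^jx_2).$$
Then $\partial_1A$ is bounded, and $\mathbb{D}_2A=\sum_{j\ge0}\sum_\pm\eta_\pm(2^jx_1)e^{\pm i4^jx_2}$ for two Schwartz functions $\eta_\pm$. On an $r\times r^2$ cube the $j$th term has mean oscillation at most $C\min(2^jr,(2^jr)^{-1})$, so \eqref{hyp} holds.

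Suppose that the bounds were uniform. Letting $\sigma\to(0,1)$ in the principal value of \eqref{form}, for $f,g\in C_0^\infty$, we would find that $[A,M_0]$ is bounded on $L^2$. Here $M_0$ acts in $x_2$ alone, with a symbol of modulus $2\sqrt{\pi|\xi_2|}$. Concentrating $f$ and $g$ near $x_1=0$, we would deduce that $[W,M_0]$ is bounded on $L^2(\R)$, where $W(x_2)=\sum_{j\ge0}2^{-j}\cos(4^jx_2)$. Since $W$ is bounded, $M_0(Wh)$ would then lie in $L^2(\R)$ for every Schwartz function $h$. This fails if $h\ne0$ has spectrum in $[-1,1]$, because the terms with $j\ge1$ then give orthogonal contributions of norm at least $c\|h\|_2$.
\end{rem}

\end{document}
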